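\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\reg}{{\mathrm{reg}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Real analyticity on singular spaces and rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the theorems of Bochnak--Siciak and of Boman hold on a real analytic space with log terminal singularities. Analyticity can be checked on parametrized surfaces, and smoothness on parametrized curves, exactly when the real fibers of a resolution are connected. For analyticity we also give a necessary and sufficient condition that covers all normal surface singularities. The mechanism is that real surfaces continue a function along the complex rational curves of a resolution. For cones, this leads to a characterization of rational connectedness.
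\end{abstract}

\maketitle

Hartogs showed that holomorphy can be verified one variable at a time \cite{har}. Over the reals, analytic arcs do not even detect continuity \cite{bmp}, but there are two substitutes. Bochnak and Siciak proved that an arbitrary function on an open subset of $\R^n$ is analytic once it is analytic on all 2-planes \cite{bs}, and Bochnak, Koll\'ar and Kucharz showed that embedded 2-spheres suffice on any manifold of dimension $\geq 3$ \cite{bkk}. Boman proved that a function is smooth once its composite with every smooth curve is smooth \cite{bom}.

Hartogs's theorem passes to normal complex spaces, because a function that is holomorphic on a resolution is holomorphic. This argument has no real counterpart: $x^3/(x^2+y^2)$ is analytic on the blow-up of the plane. The real theorems are known for some sets with singular boundary. Rainer extended Boman's theorem to simple subanalytic domains in $\R^m$ \cite{rai1}, and the Bochnak--Siciak theorem to Lipschitz domains and to simple subanalytic domains in the plane \cite{rai2}. For orbit spaces of compact linear groups, both follow from invariant theory \cite{sch,lun}. Both fail on the cusp $y^2=x^3$, because of the function $y/x$ \cite{jor,rai2}. We know of no general result for normal singular spaces.

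We show that there the answer is governed by the rational curves in a resolution. It is simplest for Kawamata log terminal (klt) singularities.

\begin{thm}\label{klt.thm}
Let $Z$ be a complex analytic space, defined over $\R$, with klt singularities. Let $X$ be the closure of the set of smooth real points of $Z$, and $\pi:Y\to Z$ a projective resolution defined over $\R$. The following are equivalent.
\begin{enumerate}
\item {\rm (Surface test.)} A function $f$ on an open set $U\subset X$ is analytic whenever $f\circ P$ is analytic for every analytic map $P:\Sph^2\to U$.
\item {\rm (Curve test.)} A function $f$ on an open set $U\subset X$ is smooth whenever $f\circ c$ is smooth for every smooth map $c:\R\to U$.
\item The fibers of $Y(\R)\to X$ are connected.
\end{enumerate}
\end{thm}

No continuity is assumed of $f$. It is called analytic, or smooth, if it is locally the restriction of such a function on an ambient $\R^m$. The theorem applies, for instance, to quotient, toric and generic determinantal singularities. Condition (3) is automatic if $X$ is the real space underlying a complex klt space.

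The next statement is more precise. It allows any normal $Z$, and it allows $X$ to be cut out by inequalities. Such an $X$ has a resolution $\tilde X\subset Y(\R)$, described below. For $x\in X$ we compare the complex and the real fiber,
$$
E_x:=\pi^{-1}(x)\quad\mbox{and}\quad K_x:=E_x\cap\tilde X.
$$
The pair $(E_x,K_x)$ is {\it 1-connected} if $K_x$ is connected and $\pi_1(K_x)\to\pi_1(E_x)$ is onto.

\begin{thm}\label{main.thm}
Let $Z$ be normal and $X\subset Z(\R)$ a fat semianalytic set.
\begin{enumerate}
\item If the surface test is valid on $X$, then every pair $(E_x,K_x)$ is 1-connected.
\item If every pair $(E_x,K_x)$ is 1-connected and every $E_x$ is rationally chain connected, then both tests are valid on $X$.
\end{enumerate}
\end{thm}

\begin{cor}\label{surf.cor}
If $Z$ is a normal surface, then the surface test is valid on $X$ iff every pair $(E_x,K_x)$ is 1-connected. In particular, both tests are valid if $X$ is the closure of the set of smooth real points and each $E_x$ is a point or a tree of smooth rational curves.
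\end{cor}

For example, the surface test is valid on $(x^2+y^3+z^k=0)\subset\R^3$ iff $k$ is not divisible by 6; see Example~\ref{examples}. In higher dimensions, cones show that the hypothesis on rational curves is the natural one.

\begin{thm}\label{cone.thm}
Let $V\subset\PP^{m-1}$ be a smooth, connected, projectively normal variety, defined over $\R$, with $V(\R)\neq\emptyset$. Let $Z\subset\C^m$ be the cone over $V$. Then $V$ is rationally connected iff the surface test is valid on every simple subanalytic subset of $Z(\R)$.
\end{thm}

The main step is Proposition~\ref{cont.prop}: if $f$ passes either test, then its Taylor series on $\tilde X$ can be continued along every chain of complex rational curves in $E_x$, even if the curves have no real points. When $E_x$ is rationally chain connected, the series with this property form a local system, so only monodromy can obstruct extension. Building test maps from invariants, and obtaining convergence from Gabrielov's theorem, are ideas that appear in \cite{rai1,rai2}. Our use of families of rational curves is modeled on the theory in \cite[Chap.~IV]{kol}.
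\medskip

{\it Terminology.} Our questions are local, so $Z$ is a closed, normal subspace of pure dimension $n$ in an open subset of $\C^m$. An object is {\it real} if it is invariant under complex conjugation, and $Z$ is real. For a closed set $X\subset Z(\R)$, let $X^\circ$ be the interior of $X\cap Z_{\reg}$ in the manifold $Z_{\reg}(\R)$. Following \cite{rai1}, $X$ is {\it fat} if $X^\circ$ is dense in it. It is {\it simple} if, in addition, each of its points has arbitrarily small neighborhoods $U$ with $X^\circ\cap U$ connected.

A {\it resolution} of a fat semianalytic set $X$ consists of a real projective resolution $\pi:Y\to Z$ and a real holomorphic function $h$ on $Z$ with nowhere dense zero set, subject to two conditions. The map $\pi$ is an isomorphism over $(h\neq0)$. The closure $\tilde X$ of $\pi^{-1}\bigl(X\setminus(h=0)\bigr)$ is, in suitable real local coordinates, a union of closed quadrants $(\pm t_1\geq0,\dots,\pm t_n\geq0)$. Locally on $Z$, one gets a resolution by monomializing the functions that define $X$ and $Z\setminus Z_{\reg}$. The map $\tilde X\to X$ is proper and onto, and each $E_x$ is projective and connected. In Theorem~\ref{klt.thm} we have $\tilde X=Y(\R)$.

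A {\it plot} is an analytic map from an open subset of some $\R^d$ to $X$. We say that $f$ is {\it analytic on surfaces} if it satisfies the hypothesis of the surface test. Then $f\circ P$ is analytic for every plot $P$. For $d=2$ this is seen by projecting $\Sph^2$ onto a small disc, and the general case follows by \cite{bs}. We say that $f$ is {\it plot-smooth} if every $f\circ P$ is smooth. By \cite{bom}, the hypothesis of the curve test implies this too.

\begin{say}[Quoted results]\label{quoted}
We use the basic theory of subanalytic sets \cite{bm88}, Artin approximation \cite{art}, and the following three theorems.

(\ref{quoted}.1) Let $\phi$ be a holomorphic map from a smooth germ to an irreducible germ $(Z,x)$, of generic rank $\dim Z$. If $\hat G\in\hat\cO_{Z,x}$ and $\hat G\circ\phi$ converges, then $\hat G\circ\phi=G\circ\phi$ for some $G\in\cO_{Z,x}$. See \cite[Thm.~5.5]{gab}, \cite[Thm.~1]{izu} or \cite{bcr}.

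(\ref{quoted}.2) Let $\phi$ be a proper real analytic map from a manifold to an open subset of $\R^m$, with semianalytic image, and let $u$ be a smooth function on the source. Suppose that for every $x$ in the image there is a formal series $\hat G_x$ such that the Taylor series of $u$ at each point of $\phi^{-1}(x)$ is $\hat G_x\circ\phi$. Then $u=G\circ\phi$ for a smooth function $G$ \cite{bm82}.

(\ref{quoted}.3) The fibers of a resolution of a klt complex space are rationally chain connected and simply connected. The first property is proved in \cite{hm} for algebraic varieties and in \cite{fuj} for analytic spaces. The second is proved in \cite{tak}.
\end{say}

Until the end of Paragraph~\ref{klt.pf}, $X$ is fat and semianalytic, with a fixed resolution.

\begin{claim}\label{taylor.claim}
If $f$ is plot-smooth, then $f\circ\pi$ is smooth on each closed quadrant of $\tilde X$, and its Taylor series $F_y$ at $y\in\tilde X$ does not depend on the quadrant. If $f$ is analytic on surfaces, then $F_y$ converges and represents $f\circ\pi$ near $y$.
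\end{claim}

Proof. Substituting $t_i=\pm s_i^2$ gives a smooth (resp.\ analytic) function that is even in each $s_i$, hence a smooth (resp.\ analytic) function of the $s_i^2$. Given two quadrants at $y$, there are signs and exponents $d_i\in\{1,2\}$ such that, for all $a_i>0$, the arc $t_i=\pm a_is^{d_i}$ passes from one to the other. The two Taylor series agree on all these arcs, so they are equal. \qed

\begin{say}[Horizontal families]\label{horiz}
Let $\gamma$ be a holomorphic map from a disc to $Y$, or a smooth map from an interval. A family of formal series $F_s\in\hat\cO_{Y,\gamma(s)}$ is {\it horizontal} along $\gamma$ if, in local coordinates, its coefficients $c_\alpha(s):=\partial^\alpha F_s(\gamma(s))$ are holomorphic (resp.\ smooth) and
$$
dc_\alpha=\textstyle\sum_i c_{\alpha+e_i}\,d\gamma_i.
\eqno{(\ref{horiz}.1)}
$$
Equivalently, the Taylor series of $c_\alpha$ at each $s$ is $(\partial^\alpha F_s)\circ\gamma$. This condition is independent of the coordinates, and it is preserved when the series are pulled back by a holomorphic map through which $\gamma$ lifts. On a disc it can be checked after a substitution $s\mapsto s^k$.

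A family along a holomorphic map from a reduced complex space $B$ is called horizontal if it is so on every holomorphic disc in $B$. If $B$ is a manifold, then the $c_\alpha$ are holomorphic by Hartogs's theorem, and (\ref{horiz}.1) holds. The identity theorem gives the following.

(\ref{horiz}.2) A horizontal family over a connected complex space is determined by any one of its members.

Now fix $x\in X$ and write $E=E_x$, $K=K_x$. A {\it chain} from $y$ to $y'$ is a finite sequence of morphisms $g_i:\PP^1\to E$ with $g_i(\infty)=g_{i+1}(0)$, starting at $y$ and ending at $y'$. A series $F\in\hat\cO_{Y,y}$ {\it continues} along the chain if there are horizontal families along the $g_i$ that start with $F$ and match at the junctions. Their final member is the {\it transport} of $F$.

Let $\cF_y$ be the vector space of series that continue along every chain starting at $y$. Transport is a linear bijection $\cF_y\to\cF_{y'}$, whose inverse is given by the reversed chain. Transport between two points of a tree of rational curves means transport along the shortest chain joining them.

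The $k$-jets of a horizontal family along $g_i$ form a holomorphic section of $g_i^*J^k$, where $J^k$ is the bundle of $k$-jets of functions on $Y$. A nonzero section of a given bundle on $\PP^1$ has bounded order of vanishing. This shows:

(\ref{horiz}.3) Given a chain and $k$, there is a $\nu$ such that the transport of $F$ vanishes to order $\geq k$ whenever $F$ vanishes to order $\geq\nu$.
\end{say}

\begin{lem}\label{global.lem}
Let $(H_y)_{y\in E}$ be horizontal along $E\subset Y$. Then there is a $\hat G\in\hat\cO_{Z,x}$ such that $H_y=\hat G\circ\pi$ for every $y\in E$. If one of the $H_y$ converges, then $\hat G$ can be chosen convergent.
\end{lem}

Proof. Pulling back formal series by a blow-up is injective, so we may assume that $E$ is a normal crossing divisor. Write $E=(t_1\cdots t_d=0)$ near $y$, and fix $k$. For $\emptyset\neq A\subset\{1,\dots,d\}$, let $H_A$ be the sum of those terms of $H_y$ that have degree $<k$ in $t_i$ for every $i\in A$. It converges, since the coefficients of the family are holomorphic on $(t_i=0)$. The function $\sum_A(-1)^{|A|+1}H_A$ is congruent to $H_{y'}$ modulo $t_i^k$ at $y'=y$, hence at all nearby points $y'$ of $(t_i=0)$.

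Thus the family defines compatible sections of the sheaves $\cO_Y/\cO_Y(-kE)$. Since $\pi_*\cO_Y=\cO_Z$, the theorem on formal functions gives $\hat G$. The last assertion follows from (\ref{quoted}.1) and (\ref{horiz}.2). \qed
\medskip

Next we show that transport behaves well when a rational curve degenerates.

\begin{lem}\label{family.lem}
Let $\Delta$ be a disc, and let $\Sigma\to\Delta$ be obtained from $\PP^1\times\Delta$ by finitely many blow-ups of points over $0$. Let $\sigma$ be a section, $g:\Sigma\to E$ a holomorphic map, and $F_s\in\cF_{g\sigma(s)}$ a horizontal family along $g\sigma$. Then transport within the fibers gives a horizontal family along $g$.
\end{lem}

Proof. The $k$-jets of the transported series form a section $u$ of $g^*J^k$ that is holomorphic on each fiber. Its derivatives along the fiber at $\sigma(s)$ are expressed by the chain rule through $F_s$ and $g$, so they are holomorphic in $s\in\Delta$. Over a smaller disc, independent of $k$, we can embed $g^*J^k$ as a subbundle of a sum of copies of a relatively ample line bundle $L$. For $s\neq0$, a section of $L$ on the fiber is determined by its jet of order $\deg L$ at $\sigma(s)$. Hence, off the central fiber $\Sigma_0$, the section $u$ is holomorphic, and it extends meromorphically to $\Sigma$.

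For $s\neq0$, the Taylor series of $c_\alpha$ at $\sigma(s)$ is $(\partial^\alpha F_s)\circ g$, because the family is horizontal on $\sigma$ and on the fibers. So (\ref{horiz}.1) holds near $\sigma(s)$, and therefore on $\Sigma\setminus\Sigma_0$.

We now move through the tree $\sigma(\Delta)\cup\Sigma_0$, starting with $C=\sigma(\Delta)$. Suppose that, at the general points of a component $C$, the meromorphic extensions have no poles and agree on $C$ with the transported family. Let a further component $C'$ meet $C$ at $\tau$. Near $\tau$, expand the extension of $c_\alpha$ in powers of a local equation of $C$. By (\ref{horiz}.1), the coefficients are polynomials in the $c_\beta|_C$ and in the derivatives of $g$. They are holomorphic at $\tau$, since the transported family is horizontal on $C$. Hence the extensions have no pole along $C'$. They satisfy (\ref{horiz}.1) and have the right values at $\tau$, so by (\ref{horiz}.2) they agree with the transported family on $C'$, away from the remaining nodes. Induction completes the proof. \qed

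\begin{prop}\label{local.prop}
Assume that $E$ is rationally chain connected. Then every $y\in E$ has arbitrarily small connected neighborhoods $U\subset E$ with the following property. Each $H\in\cF_y$ extends to a horizontal family $(H_{y'})$ on $U$, and for each $y'\in U$ the map $H\mapsto H_{y'}$ is the transport along some chain. Thus the spaces $\cF_y$ are the stalks of a local system $\cF$ on $E$, whose sections are horizontal.
\end{prop}

Proof. We may assume that $\dim E>0$. Fix $y_0\in E$. Let $M$ be the moduli space of stable maps to $E$ of genus $0$ and degree $\leq d$, with two marked points, the first of which goes to $y_0$. It is projective \cite{fp}. Let $e:M\to E$ be the evaluation at the second point. By Baire's theorem, $e$ is onto for large $d$. Each $p\in M$ gives a transport $\tau_p:\cF_{y_0}\to\cF_{e(p)}$.

For $F\in\cF_{y_0}$, the family $\tau_pF$ is horizontal along $e$. Indeed, after shrinking and a substitution $s\mapsto s^k$, a disc in $M$ comes from a family of stable maps in which the nodes of the general fiber are given by sections. Cut the total space along these sections and resolve its singular points. The pieces are surfaces as in Lemma~\ref{family.lem}, and we apply that lemma successively to those between the two marked points.

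Let $U$ be the intersection of $E$ with a small ball around $y$. The preimages of $U$ in $M$ and in $M\times_EM$ deformation retract onto the fibers over $y$. For each connected component $W$ of $e^{-1}(U)$, pick $p_W\in W$ over $y$, and set
$$
H_p:=\tau_p\tau_{p_W}^{-1}H\quad\mbox{for } p\in W.
$$
This family is horizontal. By (\ref{horiz}.2) it equals $H$ on the connected set $W\cap e^{-1}(y)$. Its two pull-backs to $M\times_EM$ therefore agree over $y$, and hence over $U$. So $H_p$ depends only on $e(p)$. The resulting family on $U$ is horizontal, since a disc in $U$ lifts locally to $M$ after a substitution $s\mapsto s^k$. The last assertion follows from (\ref{horiz}.2). \qed
\medskip

We turn to the construction of plots that detect a given chain. They come from the following toric varieties; see \cite{cls} for the standard facts that we use.

\begin{say}[Toric neighborhoods of a chain]\label{toric}
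Fix integers $r\geq2$, $b\geq4$ and $N\geq 1$. Let $R$ be the polynomial ring in the variables $\xi_j$ for $|j|\leq r+1$ and $\eta_1,\dots,\eta_N$. The torus $\Gamma=(\C^*)^{2r+1}$, with coordinates $\lambda_i$ for $|i|\leq r$, acts on $\Spec R$ as follows:
$$
\lambda_i \mbox{ multiplies } \xi_{i-1},\xi_{i+1} \mbox{ by } \lambda_i,
\quad\mbox{and}\quad
\xi_i,\eta_1,\dots,\eta_N \mbox{ by } \lambda_i^{-b}.
$$
It fixes the other variables. Let $\Omega\subset\Spec R$ be the open set where no two of the $\xi_j$ with nonconsecutive indices vanish together. The quotient $S:=\Omega/\Gamma$ is a smooth toric variety. The surface $(\eta=0)\subset S$ is the minimal resolution of a cyclic quotient singularity. Its exceptional curve is the chain
$$
T=T_{-r}\cup\dots\cup T_r,\quad\mbox{where}\quad T_i=(\xi_i=\eta=0)\cong\PP^1 \mbox{ and } T_i^2=-b.
$$
The variety $S$ is the total space of a sum of $N$ line bundles on this surface, each of degree $-b$ on every $T_i$.

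A character $\chi\in\Z^{2r+1}$ gives a line bundle $\cL_\chi$ on $S$, of degree $\chi_i$ on $T_i$. Its sections form the weight space $R_\chi$, and it is globally generated if all $\chi_i\geq0$. The morphism from $S$ to the spectrum of the ring of invariants $A:=R_0$ is projective and birational. Let $\hat A$ be the completion of $A$ at the origin.

The conjugation $(\xi_j,\eta_k)\mapsto(\bar\xi_{-j},\bar\eta_k)$ defines real structures on $R$, $A$ and $S$. It exchanges $T_i$ and $T_{-i}$, and $T(\R)$ is a circle in $T_0$ that avoids the nodes. Let $q=(q_1,q_2,\dots)$ be finitely many real generators of $A$ that vanish at the origin. The ideal sheaf $I$ of $T$ is generated by $\xi_{-r}\cdots\xi_r$ and the $\eta_k$. Hence it is a quotient of a sum of line bundles of degree $\geq b-2$ on every $T_i$. In particular it is globally generated, so $I=(q)\cO_S$. Note that the curve $T$, with its real structure, does not depend on $b$ or $N$.
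\end{say}

\begin{lem}\label{ext.lem}
Let $t_1,\dots,t_n$ be real coordinates at a real point $y\in E$. Let $g:T\to E$ be a real morphism that sends $T_{-1}\cup T_0\cup T_1$ to $y$. For suitable $b$ and $N$, it extends to a real holomorphic map $\tilde g$ from a neighborhood of $T\subset S$ to $Y$ such that
\begin{enumerate}
\item $\tilde g$ is a submersion at every point of $T_2\cup\dots\cup T_r$, and
\item $t_i\circ\tilde g\geq0$ for every $i$, at all real points near $T(\R)$.
\end{enumerate}
\end{lem}

Proof. Let $\Theta$ be the pull-back by $g$ of the tangent bundle of $Y$. Choose $b$ so large that, for every line bundle $\cB$ on $T$ of degree $\geq b-4$ on each component, $\Theta\otimes\cB$ is globally generated and $H^1(T,\Theta\otimes\cB)=H^1(T,\cB)=0$.

Let $I_0=(\xi_0,\eta)$ be the ideal of $T_0$, and set $J:=I\cdot I_0^2$. For $k\geq0$, the $\cO_T$-modules $I^kJ/I^{k+1}J$ and $I^{k+1}/I^{k+2}$ are quotients of sums of such bundles $\cB$. As $\dim T=1$, they have no $H^1$, even after tensoring with $\Theta$.

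We first define the map on the subscheme given by $J$. Near $T_0$ we prescribe $t_1=\dots=t_n=\sum q_j^2$. Away from $T_0$ we have $J=I$, and we use $g$. The two definitions agree, because $g$ is constant on $T_{\pm1}$. The obstruction to extending the map from the subscheme given by $I^kJ$ to the one given by $I^{k+1}J$ lies in $H^1(T,\Theta\otimes I^kJ/I^{k+1}J)=0$. The extensions form an affine space under the corresponding $H^0$, so averaging gives a real one. We obtain a real map $\hat g$ from the formal completion of $S$ along $T$ to $Y$.

At the first step we are free to add $c\sum_k\theta_k\xi_0^2\eta_k$, where $c\in\R$ and the $\theta_k$ are real sections of $\Theta\otimes\cB$. Here $\cB$ is dual to the bundle of which $\xi_0^2\eta_k$ is a section. It has degrees $\geq b-2$ and depends only on $b$. Choose $N$ and the $\theta_k$ so that they generate $\Theta\otimes\cB$. Since $\xi_0$ does not vanish on $T_2\cup\dots\cup T_r$, the derivative of $\hat g$ in the $\eta$-directions is onto along these curves when $c$ is large.

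Now any real holomorphic map $\tilde g$ that agrees with $\hat g$ modulo $I^4\subset IJ$ satisfies (1). It also satisfies (2), because $J=I^3$ near $T(\R)$, and so $t_i\circ\tilde g=|q|^2+O(|q|^3)$ at the real points there.

It remains to find such a $\tilde g$. Over a neighborhood of $x$, embed $Y$ in $\C^m\times\PP^l$. It is defined by finitely many real equations, holomorphic in $z\in\C^m$ and homogeneous in $w\in\C^{l+1}$. Since $H^1(T,I^k/I^{k+1})=0$ for $k\geq1$, the bundle $\hat g^*\cO(1)$ is isomorphic to the completion of some $\cL_\chi$. The isomorphism can be chosen real, as $\hat A$ is local. By the theorem on formal functions, $\hat g$ is then given by a real solution
$$
z\in\hat A^m,\qquad w\in(R_\chi\otimes_A\hat A)^{l+1}
$$
of the equations of $Y$. Choose real finite presentations of $A$ and of the finitely many $A$-modules $R_{e\chi}$ that occur. The equations become a finite real analytic system for finitely many power series in $q$. By \cite{art}, it has a convergent real solution that agrees with the given one modulo $(q)^4$. The new $w$ still has no zeros on $T$, so it defines $\tilde g$. \qed

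\begin{prop}\label{cont.prop}
If $f$ is plot-smooth, then $F_y\in\cF_y$ for every $y\in K$.
\end{prop}

Proof. Choose real coordinates at $y$ such that the quadrant $(t_1\geq 0,\dots,t_n\geq0)$ lies in $\tilde X$. Given a chain starting at $y$, define $g:T\to E$ to be this chain on $T_2,\dots,T_r$, its conjugate on $T_{-2},\dots,T_{-r}$, and constant on the three middle curves. Let $\tilde g$ be as in Lemma~\ref{ext.lem}.

The map $\pi\circ\tilde g$ descends to a neighborhood of the origin in $\Spec A$. So it gives a $\Gamma$-invariant holomorphic map $P$ on an open set $(|q|<\epsilon)\subset\Spec R$. If $\epsilon$ is small, the real points of $\Omega$ in this set go to real points of $S$ near $T(\R)$, and $P$ sends them to $X$ by Lemma~\ref{ext.lem}(2). They are dense among all real points, so $P$ restricts to a plot. Therefore $\psi:=f\circ P$ is smooth and $\Gamma(\R)$-invariant.

The Taylor series $\Psi$ of $\psi$ at the origin is killed by the Lie algebra of $\Gamma(\R)$. Hence it is $\Gamma$-invariant, that is, $\Psi\in\hat A$. Pulling it back to $S$ gives a horizontal family $\Psi_\tau\in\hat\cO_{S,\tau}$ along $T\subset S$.

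Let $v\in\Omega$ be the real point where $\xi_0=\eta=0$ and all the other $\xi_j$ equal 1. Let $\tau_0\in T_0$ be its image. We claim that
$$
\Psi_{\tau_0}=F_y\circ\tilde g.
\eqno{(\ref{cont.prop}.1)}
$$
The right hand side pulls back to the Taylor series of $\psi$ at $v$. To compare this with $\Psi$, use the real one-parameter subgroup $\lambda(s)$ given by $\lambda_i=s^{e_i}$, where $e_i=(b+1)^{r-|i|}$. It acts with positive weight on every $\xi_j$ with $j\neq0$. Thus $|\lambda(s)v|=O(s)$ and $\|\lambda(s)\|=O(s^{-c})$ as $s\to0^+$, for some $c>0$. Let $\Psi^k\in A$ be the sum of the terms of $\Psi$ of degree $<k$. For a small real vector $\delta\neq 0$ and $s=|\delta|^{1/(c+1)}$, invariance gives
$$
(\psi-\Psi^k)(v+\delta)=(\psi-\Psi^k)\bigl(\lambda(s)(v+\delta)\bigr)
=O\bigl((s+s^{-c}|\delta|)^k\bigr)=O\bigl(|\delta|^{k/(c+1)}\bigr).
$$
Letting $k\to\infty$ proves (\ref{cont.prop}.1).

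Since $g$ is constant on $T_0\cup T_1$, the series $F_y\circ\tilde g$ form a horizontal family there. By (\ref{horiz}.2), $\Psi_\tau=F_y\circ\tilde g$ also at the node $\tau=T_1\cap T_2$. Along $T_2\cup\dots\cup T_r$ the map $\tilde g$ is a submersion, so it is a coordinate projection in suitable local coordinates. The derivatives of $\Psi_\tau$ along its fibers are again horizontal families. Hence the set of $\tau$ where they vanish is open and closed, and it contains $T_1\cap T_2$. It follows that $\Psi_\tau=H_\tau\circ\tilde g$ on $T_2\cup\dots\cup T_r$ for unique series $H_\tau\in\hat\cO_{Y,g(\tau)}$. These are horizontal, and they continue $F_y$ along the chain. \qed
\medskip

{\it Remark.} The plot $P$ contracts whole coordinate subspaces to $x$. One cannot expect to manage with finite maps: the only normal surface singularities that are finite images of a smooth germ are the quotient singularities.
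\medskip

Smooth functions obey no identity theorem, so the next statement needs an argument.

\begin{lem}\label{rigid.lem}
If $E$ is rationally chain connected and $f$ is plot-smooth, then $y\mapsto F_y$ is a section of the local system $\cF$ over $K$.
\end{lem}

Proof. Take $y\in K$, and take $U$ as in Proposition~\ref{local.prop}, inside a chart where $\tilde X$ is a union of quadrants. Every point of $K$ near $y$ can be reached from $y$ by finitely many analytic arcs $\gamma:[0,1]\to K\cap U$, each lying in one closed quadrant. Such an arc extends holomorphically to $\gamma:D\to U$, where $D\subset\C$ is open and connected. It suffices to show that a section of $\cF$ over $U$ that agrees with $F$ at $\gamma(0)$ also does so at $\gamma(1)$.

Fix $\alpha$. Let $V_\alpha$ be the space of all functions on $D$ that occur as the coefficient $c_\alpha$ of $H_{\gamma(s)}$, for some $H\in\cF(U)$. By (\ref{horiz}.3), for each $s\in D$ there is a $\nu(s)$ such that $c_\alpha(s)=0$ whenever $H_y$ vanishes to order $\nu(s)$. Some value $\nu$ occurs for uncountably many $s$. Then $c_\alpha\equiv0$ whenever $H_y$ vanishes to order $\nu$. So $V_\alpha$ has a finite basis $v_j$.

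The family $F_{\gamma(s)}$ is smooth and horizontal on $[0,1]$. Let $u$ be its coefficient $c_\alpha$. By (\ref{horiz}.1) and Proposition~\ref{cont.prop}, the Taylor series of $u$ at each $s$ is that of some $\sum a_j(s)v_j\in V_\alpha$. Locally, the $a_j(s)$ can be solved for from finitely many derivatives of $u$, so they are smooth. Differentiating $u^{(i)}=\sum a_jv_j^{(i)}$ gives $\sum a_j'v_j^{(i)}=0$ for every $i$. Thus the $a_j$ are constant, and $u$ is analytic. It is therefore determined by its Taylor series at $0$, which depends only on $F_{\gamma(0)}$. \qed

\begin{say}[Proof of Theorem~\ref{main.thm}(2)]
Let $f$ be plot-smooth and $x\in X$. By Lemma~\ref{rigid.lem}, the series $F_y$ form a section of $\cF$ over $K$. Since $(E,K)$ is 1-connected, this section extends to $E$. Lemma~\ref{global.lem} gives $\hat G_x\in\hat\cO_{Z,x}$ such that
$$
F_y=\hat G_x\circ\pi\quad\mbox{for every } y\in K.
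$$
Passing to the real part, we may assume that $\hat G_x$ is real.

If $f$ is analytic on surfaces, then the $F_y$ converge, and we can take $\hat G_x$ convergent. By Claim~\ref{taylor.claim}, $f\circ\pi=\hat G_x\circ\pi$ on a neighborhood of $K$ in $\tilde X$. As $\tilde X\to X$ is proper and onto, $f=\hat G_x$ near $x$.

For the curve test, the uniformization theorem \cite{bm88} gives a proper analytic surjection $\phi$ from a manifold onto $\tilde X$. The function $f\circ\pi\circ\phi$ is smooth. By Claim~\ref{taylor.claim}, its Taylor series at every point over $x$ is $\hat G_x\circ\pi\circ\phi$. This holds for all $x$, so $f$ is smooth by (\ref{quoted}.2). \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{main.thm}(1)]\label{nec.pf}
Assume that $(E,K)$ is not 1-connected. Replace $Z$ by its intersection with a small ball around $x$. Then $Z$ is Stein and $Y$ deformation retracts onto $E$. We construct a covering space $\kappa:Y'\to Y$, a section $\sigma$ over $K$, and a holomorphic function $\varphi$ on $Y'$.

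If $K$ is a disjoint union of nonempty closed sets $K_0$ and $K_1$, take the trivial double cover. Let $\sigma$ send $K_i$ to the $i$th sheet, and let $\varphi=i$ on that sheet.

If $K$ is connected, take the connected cover that corresponds to the image of $\pi_1(K)$. It has a section $\sigma$ over $K$, and its degree, possibly infinite, is $>1$. Pick two points $a\neq a'$ of $Y'$ over the same point $z_0\in Z\setminus(h=0)$. We find a $\varphi$ that separates them. The open set $Y'\setminus(h=0)$ is a covering space of a Stein manifold, so it is Stein. Apply the $L^2$ estimates for $\bar\partial$ \cite[Chap.~VIII]{dem} there, with the weight $|z|^2+2n\log|z-z_0|$, to correct a cut-off of a local $n$-form at $a$. This gives a square integrable holomorphic $n$-form $\beta$ with $\beta(a)\neq0$ and $\beta(a')=0$. Being square integrable, $\beta$ extends to $Y'$. By Cartan's Theorem~A on $Z$, the anticanonical bundle of $Y$ has a section that does not vanish over $z_0$. Let $\varphi$ be the product of $\beta$ with the pull-back of this section.

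In both cases, $\sigma$ extends to the part of $\tilde X$ over a smaller neighborhood of $x$. Define a complex-valued function $f$ near $x$ by
$$
f\circ\pi=(h\varphi)\circ\sigma\quad\mbox{on }\tilde X.
$$
This makes sense, since $\pi$ is injective over $(h\neq0)$.

We check that $f$ is analytic on surfaces. Let $P:(\R^2,0)\to X$ be a plot. If $h\circ P\equiv0$, then $f\circ P\equiv0$. Otherwise extend $P$ to a small ball $B\subset\C^2$. After a real sequence of point blow-ups $\tilde B\to B$, it lifts to $\tilde P:\tilde B\to Y$, and $\tilde P$ maps $\tilde B(\R)$ to $\tilde X$. Since $\tilde B$ is simply connected and $\tilde B(\R)$ is connected, $\tilde P$ has a holomorphic lift to $Y'$ that equals $\sigma\circ\tilde P$ on $\tilde B(\R)$. The pull-back of $h\varphi$ by this lift descends to a holomorphic function on $B$, which extends $f\circ P$.

Suppose that the real and imaginary parts of $f$ are analytic, so that $f$ is the restriction of some $G\in\cO_{Z,x}$. Then $G$ and $h\varphi$ have the same Taylor series on $Y'$ at the points of $\sigma(K)$. In the first case, $G\circ\pi$ has Taylor series $0$ along $K_0$ and $h\circ\pi$ along $K_1$. This contradicts (\ref{horiz}.2), since $E$ is connected. In the second case $\kappa^{-1}(E)$ is connected, so $G=h\varphi$ near $\kappa^{-1}(E)$. Thus the two pull-backs of $\varphi$ to $Y'\times_YY'$ agree on a nonempty open subset of each connected component. They agree everywhere, which contradicts $\varphi(a)\neq\varphi(a')$. \qed
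\end{say}

\begin{say}[Proof of Theorem~\ref{klt.thm} and Corollary~\ref{surf.cor}]\label{klt.pf}
If $Z$ is klt, then by (\ref{quoted}.3) the pair $(E,K)$ is 1-connected iff $K$ is connected. So Theorem~\ref{main.thm} shows that (1) and (3) are equivalent and imply (2).

Suppose that some $K$ is disconnected, and take $f$ as in the first case of Paragraph~\ref{nec.pf}. The argument with Taylor series shows that $f$ is not smooth. Near $x$, the inverse of $\pi$ has the form $z\mapsto\bigl(z,(w_0(z):\dots:w_l(z))\bigr)$ with real holomorphic $w_i$ and $w_0\not\equiv 0$. Replacing $h$ by $hw_0$, we may assume that $w_0$ divides $h$.

Let $c$ be a smooth curve in the domain of $f$, and set $u=h\circ c$. Near a point where $u$ is not flat, $w_0\circ c$ has finite order, so $c$ lifts continuously to $\tilde X$. Hence $f\circ c$ equals either $u$ or $0$ near such a point. Thus, off the closed set where $u$ is flat, $f\circ c$ is smooth and its derivatives are bounded by those of $u$. On that set $f\circ c=0$. It follows that $f\circ c$ is smooth, so (2) fails. This proves Theorem~\ref{klt.thm}, and the same proof works for every fat semianalytic $X$, with $K_x$ in place of the real fibers.

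Now let $Z$ be a normal surface. If $(E,K)$ is 1-connected, then conjugation acts trivially on $H_1(E,\Q)$. This space contains the first homology of the normalization of $E$, on which conjugation changes the sign of the intersection form. So all components of $E$ are rational, and Theorem~\ref{main.thm} gives the first assertion of Corollary~\ref{surf.cor}.

For the second, $E$ is simply connected and $K=E(\R)$. The shortest chain joining two real points of $E$ is invariant under conjugation. So its nodes are real, and each of its components has a circle of real points. Hence $K$ is connected. \qed
\end{say}

For the surface test we can also allow subanalytic sets.

\begin{prop}\label{suban.prop}
Assume that $Z$ has a real projective resolution whose fibers over real points are rationally chain connected and simply connected; for instance, let $Z$ be klt. Then the surface test is valid on every simple subanalytic set $X\subset Z(\R)$.
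\end{prop}

Proof. Let $f$ be analytic on surfaces and $x\in X$. Choose an analytic arc $\gamma$ with $\gamma(0)=x$ and $\gamma(s)\in X^\circ$ for $s>0$. By the \L ojasiewicz inequality, there is a $k$ such that $\dist(\gamma(s),Z(\R)\setminus X^\circ)\geq s^k$ for small $s>0$. Let $\gamma_1$ be the Taylor polynomial of $\gamma$ of degree $k+1$. Let $W$ be the union of the open balls with center $\gamma_1(s)$ and radius $s^{k+1}$, for $0<s<\epsilon$. If $\epsilon$ is small, the closure $X_1$ of $W\cap Z(\R)$ is a fat semianalytic subset of $X$ that contains $x$.

A resolution of $X_1$ near $x$ is obtained from the given one by blowing up smooth centers. Such a blow-up does not change the fundamental group of the fiber $E_x$. It also preserves rational chain connectedness, since its own fibers are projective spaces and rational curves lift. So $\cF$ is a constant local system. By Proposition~\ref{cont.prop} and Lemma~\ref{global.lem}, there is a $G\in\cO_{Z,x}$ such that $f\circ\pi=G\circ\pi$ near some point of $\tilde X_1$ over $x$. Thus $f=G$ on an open subset of $X^\circ$ that has $x$ in its closure.

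Choose a small open neighborhood $U$ of $x$ with $X^\circ\cap U$ connected. Since $f$ is analytic on $X^\circ$, we get $f=G$ on $X^\circ\cap U$. Every point of $X\cap U$ is the origin of an arc $\gamma$ as above, and $f(\gamma(s^2))$ is analytic. So $f=G$ on $X\cap U$. \qed

\begin{say}[Proof of Theorem~\ref{cone.thm}]
Blowing up the vertex gives a resolution $Y\to Z$ with exceptional fiber $V$. If $V$ is rationally connected, then it is simply connected, and Proposition~\ref{suban.prop} applies.

Otherwise the maximal rationally connected fibration of $V$ has a base of positive dimension. It is a proper morphism on an open subset of $V$, and a rational curve that meets a very general fiber lies in that fiber \cite[IV.5]{kol}. Since $V(\R)$ is not covered by countably many proper subvarieties, one such fiber $V_0$ contains a real point $y$. Pulling back from the base, we get a nonconstant rational function $\varphi$ on $V$ that is regular along $V_0$.

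Let $t$ be a real linear form that does not vanish at $y$, and let $u$ be real local coordinates on $V$ centered at $y$. Then $(t,u)$ are coordinates on $Y$. The image $X$ of the set $(|u|\leq t\leq\epsilon)$ is simple and subanalytic. Choose $j$ so large that $f:=t\varphi^j$ has a divisor of poles on $Z$. Then the restriction of $f$ to $X$, extended by $0$, is analytic except at the vertex, where it is not.

Let $P:(\R^2,0)\to X$ be a nonconstant plot that sends $0$ to the vertex. Lift it to $\tilde P:\tilde B\to Y$ as in Paragraph~\ref{nec.pf}. The fiber of $\tilde B$ over $0$ is a point or a tree of rational curves, and its real points go to $y$. So the whole fiber goes to $V_0$. As $f$ is holomorphic near $V_0\subset Y$, the function $f\circ P$ is analytic. The real or the imaginary part of $f$ therefore violates the surface test. \qed
\end{say}

For domains in $\R^m$ there is a more elementary variant, with polynomial test maps. Rainer proved such a statement for Lipschitz sets and in the plane, and left open the case of H\"older sets and of simple subanalytic sets \cite{rai2}. The hypothesis below holds for all compact sets of these two kinds; see \cite{rai2}. The proof uses one copy of his dihedral invariants for each coordinate.

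\begin{prop}
Let $X\subset\R^m$ be simple. Assume that there are $k\geq 1$ and $c>0$ such that every $x\in X$ is the origin of a polynomial curve $\gamma$ of degree $\leq k$ with $\dist(\gamma(s),\R^m\setminus X)\geq cs^k$ for $0\leq s\leq1$. If $f\circ P$ is analytic for every polynomial germ $P:(\R^2,0)\to X$ of degree $\leq2k$, then $f$ is analytic.
\end{prop}

Proof. For $v\in\C^m=\R^{2m}$, set $a_j=|v_j|^2$ and $b_j=\operatorname{Re}(v_j^{2k})$. For small $\epsilon>0$, the map $P(v):=\gamma(\sum a_j)+\epsilon b$ has degree $\leq2k$ and sends a neighborhood of $0$ to $X$. By \cite{bs}, $f\circ P$ is analytic. It is invariant under a product of $m$ dihedral groups, whose basic invariants are the $a_j$ and $b_j$. So $f\circ P=G(a,b)$ for an analytic germ $G$.

Use $a$ and $z:=\gamma(\sum a_j)+\epsilon b$ as coordinates. On the open set where $|b_j|<a_j^k$ for all $j$, we have $G=f(z)$. Hence $G$ does not depend on $a$, and it agrees with $f$ on an open set that has $x$ in its closure. We conclude as in Proposition~\ref{suban.prop}. \qed

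\begin{exmp}\label{examples}
The surface $(x^2+y^3+z^k=0)\subset\R^3$, with $k\geq2$, is the graph of a continuous function of $x$ and $z$, and the origin is its only singular point. The exceptional curve of the minimal good resolution is a tree. All its components are rational, unless $k$ is divisible by 6, in which case one of them is elliptic. By Corollary~\ref{surf.cor} and its proof, both tests are valid if $6\nmid k$, and the surface test fails if $6\mid k$. Note that the singularity is klt only for $k\leq5$.

On the cone $(x^3+y^3+z^3=0)$ there is an explicit counterexample:
$$
f:=\frac{x^3}{x^2+y^2+z^2}\quad\mbox{with}\quad f(0,0,0)=0.
$$
A smooth plane cubic contains no rational curves. So every plot $(\R^2,0)\to X$ is the product of a scalar function and a nowhere vanishing map to the cone, and $f$ is analytic on it. But $f$ is homogeneous of degree 1 and is not linear on the cone. Hence it is not even the restriction of a $C^1$ function.

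Two questions remain open. We do not know whether the curve test always fails when the surface test does; we proved this only when some $K_x$ is disconnected. We also have no necessary and sufficient condition in dimension $\geq3$ when the fibers $E_x$ are not rationally chain connected.
\end{exmp}

\end{document}
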